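# Nodal solutions with any number of blow-up points for slightly subcritical problems in general domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the slightly subcritical Lane–Emden problem, with or without a small Hardy term. In every smooth bounded domain of every dimension $N\ge3$, and for every $k\ge2$, we construct nodal solutions with exactly $k$ blow-up points, all but one of them simple. In star-shaped and in generic domains we construct solutions with exactly $k$ blow-up points, all simple. This holds for $k=4,5$ in every dimension, and for every $k\ge 6$ when $N\ge N_0(k)$. No symmetry is assumed.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded connected $C^\infty$ domain with $0\in\Omega$. Put $s=\frac{N-2}2$ and $p=\frac{N+2}{N-2}$. We study
$$-\Delta u-\mu\frac{u}{|x|^2}=|u|^{p-1-\varepsilon}u,\qquad u\in H^1_0(\Omega),\tag{1}$$
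as $\varepsilon\to0^+$, in two cases:

- **(L)** $\mu=0$;
- **(H)** $\mu=\mu_0\varepsilon^\alpha$, with $\mu_0>0$ and $\max\{\frac12,\frac{N-4}{N-2}\}<\alpha<1$.

The bubbles are $U_{\delta,\xi}=C_0\delta^s(\delta^2+|x-\xi|^2)^{-s}$, where $C_0=(N(N-2))^{s/2}$.

### Known results

For $\mu=0$, positive multi-bubble solutions are described by Bahri, Li and Rey [BLR]. They do not exist in convex domains [GT]. In a general domain there are nodal solutions with two blow-up points [BMP], and towers of bubbles at one point [MP] (see [PW] for symmetric domains).

As far as we know, three or more points have been obtained only in symmetric or specially shaped domains. Bartsch, D'Aprile and Pistoia found three in the ball [BDP2] and four in convex domains with an axis of symmetry [BDP1]. In [BDP1] they ask about other numbers of points and more general domains. Rago, Vaira and Wu [RVW] settled the case of a central bubble and a regular polygon of opposite bubbles in the ball.

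With a Hardy term and $N\ge7$, Bartsch and Guo treated two points [BG1], towers [BG2], and up to five points in the ball [BG3]. In [BG3] they call it "a difficult and open problem" whether a general domain admits solutions blowing up at the origin and at more than one other point.

### New results

Let $m\ge1$, $k\ge2$ and $\sigma\in\{\pm1\}^k$. We say that (1) has *solutions of type $(m,\sigma)$* if for all small $\varepsilon$ it has a solution
$$u_\varepsilon=\sigma_1\sum_{l=1}^m(-1)^{l-1}U_{\delta_{1,l},\xi_1}+\sum_{i=2}^k\sigma_iU_{\delta_i,\xi_i}+o(1)\quad\text{in }H^1(\Omega).$$
Here $\delta_{1,l}\asymp\varepsilon^{(2l-1)/(N-2)}$ and $\delta_i\asymp\varepsilon^{1/(N-2)}$. The points $\xi_i=\xi_i(\varepsilon)$ stay uniformly away from each other and from $\partial\Omega$, and $\xi_1=0$ in case (H). Thus the energy concentrates at exactly $k$ points.

**Theorem 1.** *Let $N\ge3$, $\Omega$ and $k\ge2$ be arbitrary, and let $\sigma=(+,-,\dots,-)$. In both cases (L) and (H), problem (1) has solutions of type $(m,\sigma)$ for every sufficiently large $m$.*

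The second theorem removes the tower. Let $G(x,y)=|x-y|^{-2s}-H(x,y)$ be the Green function. For distinct points $\xi_i\in\Omega$ and nonzero reals $\Lambda_i$, put
$$Q_0=-\sum_{i\ne j}\frac{\Lambda_i\Lambda_j}{|\xi_i-\xi_j|^{2s}},\qquad Q=Q_0+\sum_{i,j}\Lambda_i\Lambda_jH(\xi_i,\xi_j).$$
Call $\Omega$ *nondegenerate* if no such finite configuration satisfies $\partial_{\Lambda_i}Q=0$ and $\nabla_{\xi_i}Q=0$ for all $i$. In case (H), the second equation is dropped for a point at the origin. This is a signed version of the regular-value hypothesis of [BLR].

**Theorem 2.** *For each $k\ge4$ there is $N_0(k)$, with $N_0(4)=N_0(5)=3$, such that the following holds for $N\ge N_0(k)$, in both cases (L) and (H). Let $\sigma$ have $k_+\ge2$ positive and $k_-\ge2$ negative entries, where $\gcd(k_+,k_-)$ is $1$ or a prime power. If $\Omega$ is nondegenerate, then (1) has solutions of type $(1,\sigma)$.*

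*In particular, such solutions exist in every domain that is star-shaped about the origin, and in a $C^\infty$-open and dense set of domains.*

Every $k\ge4$ is covered, for instance by taking $k_-=2$. The two theorems answer the question of [BG3] affirmatively in the range (H).

We do not treat $\alpha\ge1$. For simple bubbles we leave open $k=3$, degenerate domains, and $k\ge6$ in low dimensions. The constant $N_0(k)$ is not explicit for $k\ge6$.

Section 2 reduces the problem to finite dimensions, and Section 3 proves Theorem 1. For Theorem 2, the obstacle is that clusters of bubbles may collapse. Sections 4 and 5 show that near such a collapse the Hessian has many positive directions. Sections 6 and 7 use Smith theory to build a max–min whose critical points have few positive directions. Auxiliary notation is local to each proof.

## 2. The reduction

Let $\mathcal M$ be the set of $q=(t,\xi)\in\mathbb R^k\times\Omega^k$ with distinct $\xi_i$, and with $\xi_1=0$ in case (H). It is open in a vector space. Put $\Lambda_i=\sigma_ie^{t_i}$ and
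$$\Psi_m=\tfrac12Q-mt_1-\sum_{i\ge2}t_i.$$
Say that $\Psi_m$ has a *stable critical set* if there is an open $O\Subset\mathcal M$ such that every function close enough to $\Psi_m$ in $C^2(O)$ has a critical point in $O$.

**Proposition 3.** *If $\Psi_m$ has a stable critical set, then (1) has solutions of type $(m,\sigma)$.*

The scheme follows [BLR, BMP, MP]. We give a proof because we need convergence of second derivatives.

*Proof.* **Step 1: the ansatz.** Let $U=U_{1,0}$, $c_1=C_0\int U^p$, $c_2=\frac1{p+1}\int U^{p+1}$ and $\gamma=c_2/c_1$. Set
$$\delta_i^s=\sqrt{\gamma\varepsilon}\,|\Lambda_i|,\qquad \delta_{1,1}=\delta_1,\qquad\delta_{1,l+1}^s=\gamma\varepsilon\tau_l\,\delta_{1,l}^s,\quad \tau_l>0.$$
Centre the $l$-th bubble of the tower at $\xi_1+\delta_{1,l}z_l$, where $z_m=0$ in case (L). Then $y=(q,\tau,z)$ is a coordinate system for all the scales and centres. All estimates below are uniform for $y$ in compact sets.

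Write $U_a=U_{\delta_a,x_a}$ for these $k+m-1$ bubbles, and $W_a=\pm U_a$ for the signed bubbles. Let $Z_{a,0}=\delta_a\partial_{\delta_a}U_a$ and $Z_{a,j}=\delta_a\partial_{x_{a,j}}U_a$. With $P$ the projection onto $H_0^1(\Omega)$, put $V=\sum PW_a$, and let $E_y$ be the orthogonal complement of the $PZ_{a,j}$. For $a\ne b$,
$$\varepsilon_{ab}:=\Big(\frac{\delta_a}{\delta_b}+\frac{\delta_b}{\delta_a}+\frac{|x_a-x_b|^2}{\delta_a\delta_b}\Big)^{-s}=O(\varepsilon).$$

We use two standard facts ([B]; [FiG, Section 3 and Appendix B]).

- For $1\le\beta<\frac{p+1}2$, one has $\int U_a^{p+1-\beta}U_b^\beta\le C\varepsilon_{ab}^\beta$.
- If the $\varepsilon_{ab}$ are small, the form $L(\phi)=\|\phi\|^2-p\sum\int U_a^{p-1}\phi^2$ is uniformly coercive on the Dirichlet-orthogonal complement of all $U_a$ and $Z_{a,j}$.

Up to $o(1)$, the $PU_a$ are mutually orthogonal eigenvectors of $L$ in $E_y$ with eigenvalue $1-p$. Hence $L$ is uniformly invertible on $E_y$.

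Let $A(x)$ and $B(x)$ be the largest and second largest of the values $U_a(x)$. Since $k\ge2$, we have $0\le U_a-PU_a\le C\sqrt\varepsilon\le CB$ on $\Omega$. Taking $\beta$ slightly larger than $1$ gives
$$\int_\Omega(A^{p-1}B^2+AB^p)=o(\varepsilon).\tag{2}$$
Also $|\log U_a|\le C|\log\varepsilon|$ on $\Omega$.

**Step 2: derivatives.** Fix $y^0$. For nearby $y$ let
$$\Theta_y(x)=x+\sum_i\chi_i(x)(\xi_i-\xi_i^0),$$
where the $\chi_i\in C_c^\infty(\Omega)$ have disjoint supports and equal $1$ on balls of fixed radius about the $\xi_i^0$. For a function $v_y(x)$, let $\partial^lv$ denote a $y$-derivative of order $l\le2$ of $v_y\circ\Theta_y$ at $y^0$. Since $\Theta_y$ is a translation near each $\xi_i^0$,
$$|\partial^lU_a|+|\partial^lZ_{a,j}|\le CU_a,\qquad|\partial^l(U_a-PU_a)|\le C\delta_a^s.$$
We differentiate integrals after substituting $x\mapsto\Theta_y(x)$. The derivatives of the Jacobian are bounded, and in case (H) the map $\Theta_y$ is the identity near $0$.

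Let $\pi_y$ be the orthogonal projection onto $\{\phi\circ\Theta_y:\phi\in E_y\}$. This space is defined by finitely many functionals with bounded derivatives and uniformly invertible Gram matrix. So $\pi_y$ has bounded first and second derivatives at $y^0$. For $\psi\in E_{y^0}$ with $\|\psi\|\le1$, put
$$\phi=(\pi_y\psi)\circ\Theta_y^{-1},\qquad u=V+\phi,\qquad\mathcal J(y,\psi)=J(u),$$
where $J$ is the energy of (1). Then $\mathcal J$ is $C^2$. The sum $\hat\phi$ of all $|\partial^l\phi|$, $l\le2$, satisfies $\|\hat\phi\|\le C\|\psi\|$.

**Step 3: the expansion.** Let $f_\varepsilon(r)=|r|^{p-1-\varepsilon}r$, let $F$ be its primitive vanishing at $0$, and put
$$w_a=u-W_a,\qquad R=F(u)-\sum_a\big(F(W_a)+f_\varepsilon(W_a)w_a\big).$$
Using $-\Delta W_a=f_0(W_a)$, we obtain the identity
$$\begin{aligned}J(u)={}&\sum_a\int_\Omega\big(\tfrac12U_a^{p+1}-F(U_a)\big)-\tfrac12\sum_a\int_\Omega f_0(W_a)(V-W_a)-\frac\mu2\int_\Omega\frac{u^2}{|x|^2}\\&+\sum_a\int_\Omega(f_0-f_\varepsilon)(W_a)\,w_a+\tfrac12\|\phi\|^2-\int_\Omega R.\end{aligned}\tag{3}$$
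We estimate each term together with two $y$-derivatives.

By scaling, the first term is $\mathrm{const}_\varepsilon-c_2\varepsilon\sum_a\log\delta_a^s+o(\varepsilon)$.

For the second term, use $U_b-PU_b=C_0\delta_b^s(H(x_b,\cdot)+o(1))$ and dominated convergence after rescaling around $x_a$. For consecutive bubbles of the tower, the interaction over $\mathbb R^N$ is symmetric, and rescaling around the inner bubble gives
$$c_1\gamma\varepsilon\tau_l(1+|z_l|^2)^{-s}+o(\varepsilon).$$
All other interactions involving an inner bubble are $O(\varepsilon^2)$. So the second term equals
$$c_2\varepsilon\Big(\tfrac12Q+\sum_{l<m}\tau_l(1+|z_l|^2)^{-s}\Big)+o(\varepsilon).$$
By Step 2, the same majorants apply to its derivatives.

For the Hardy term, let $K(z)=\int U(x-z)^2|x|^{-2}dx$. A bubble of the tower gives $\int_\Omega U_a^2|x|^{-2}=K(z_l)+O(\varepsilon)$. Its products with other bubbles give $O(\varepsilon|\log\varepsilon|)$. The square of any other bubble gives $O(\varepsilon^{2/(N-2)}+\varepsilon|\log\varepsilon|)$. By (H) and Hardy's inequality, the third term is therefore
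$$-\frac\mu2\sum_lK(z_l)+o(\varepsilon)+O(\|\psi\|^2).$$

The fourth term is $O\big(\varepsilon|\log\varepsilon|(\varepsilon+\|\psi\|)\big)$, and the fifth is $O(\|\psi\|^2)$.

For the last term, let $T(W,w)=F(W+w)-F(W)-f_\varepsilon(W)w$. Treating $|w|\le|W|/2$ and $|w|\ge|W|/2$ separately gives
$$|W|^i|\partial_W^i\partial_w^lT|\le C(|W|+|w|)^{p-1-\varepsilon}|w|^{2-l},\qquad i+l\le2.$$
On $\{U_a=A\}$ we have $|\partial^lw_a|\le C(B+\hat\phi)$. Consequently
$$|\partial^lR|\le C(A+\hat\phi)^{p-1}(B+\hat\phi)^2+CAB^p\qquad(l\le2),$$
$$\Big|\partial^l\Big(f_\varepsilon(u)-\sum_a f_\varepsilon(W_a)\Big)\Big|\le C(A+\hat\phi)^{p-1}(B+\hat\phi)\qquad(l\le1).$$
By (2) and Hölder's inequality, the first bound has integral $o(\varepsilon)+O(\|\psi\|^2)$, and the second has $L^{(p+1)/p}$ norm $o(\sqrt\varepsilon)+O(\|\psi\|)$. Since $\mu=o(\sqrt\varepsilon)$, differentiating (3) in $\psi$ yields
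$$\|\mathcal J_\psi\|+\|\mathcal J_{y\psi}\|=o(\sqrt\varepsilon)+O(\|\psi\|).\tag{4}$$

**Step 4: conclusion.** The norm $\|f_\varepsilon'(u)-p\sum U_a^{p-1}\|_{N/2}$ tends to $0$ as $\varepsilon,\|\psi\|\to0$. So $\mathcal J_{\psi\psi}$ is close to $L$. By (4) and the contraction principle, $J(V+\cdot)$ has a unique small critical point $\phi_y$ on $E_y$, and $\|\phi_y\|=o(\sqrt\varepsilon)$.

The function $I(y)=J(V+\phi_y)$ is $C^2$, with
$$I'=\mathcal J_y,\qquad I''=\mathcal J_{yy}-\mathcal J_{y\psi}\mathcal J_{\psi\psi}^{-1}\mathcal J_{\psi y}.$$
Hence, in $C^2$,
$$\frac{I-\mathrm{const}_\varepsilon}{c_2\varepsilon}=\Psi_m(q)+\sum_{l<m}\Big(\frac{\tau_l}{(1+|z_l|^2)^s}-(m-l)\log\tau_l\Big)-\frac{\mu}{2c_2\varepsilon}\sum_{l\le m}K(z_l)+o(1).$$

Critical points of $I$ give solutions. Indeed, $\nabla J(u)$ is a combination of the $PZ_{a,j}$. Pair these with the derivatives of $u$ along $\delta_a\partial_{\delta_a}$ and $\delta_a\partial_{x_a}$. Differentiating the orthogonality relations shows that the resulting matrix is an invertible diagonal matrix plus $o(1)$.

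It remains to eliminate $(\tau,z)$. The function $K$ is smooth and radial, and $\Delta K(0)=-\int\nabla U^2\cdot\nabla|x|^{-2}<0$. In case (H), multiply the $z$-equations by $\varepsilon/\mu\to0$. In both cases the $(\tau,z)$-equations converge in $C^1$ to a system with the nondegenerate solution $\tau_l=m-l$, $z=0$.

Solve them by the implicit function theorem. In case (H) this gives $z=o(\varepsilon/\mu)$. The mixed derivatives in $q$ and $(\tau,z)$ are $o(1)$. So the resulting function of $q$, minus a constant, converges to $\Psi_m$ in $C^2(O)$. It therefore has a critical point. ∎

## 3. Proof of Theorem 1

For large $m$, the simple bubbles will lie at distance of order $h=m^{-1/N}$ from $\partial\Omega$. Let $\nu$ be the inner normal, and use the coordinates
$$\Lambda_1=\sqrt m\,\lambda,\qquad\Lambda_i=-h^se^{a_i},\qquad\xi_i=\omega_i+he^{b_i}\nu(\omega_i),\quad\omega_i\in\partial\Omega\quad(i\ge2).$$
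Since $\sqrt m\,h^{s+1}=1$,
$$\Psi_m=\mathrm{const}+m\Phi+\sum_{i\ge2}\psi_i-\sum_{2\le i<j}\Lambda_i\Lambda_jG(\xi_i,\xi_j),\tag{5}$$
where
$$\Phi=\tfrac12\lambda^2H(\xi_1,\xi_1)-\log\lambda,\qquad\psi_i=\tfrac12e^{2a_i}h^{2s}H(\xi_i,\xi_i)+\lambda e^{a_i}h^{-1}G(\xi_1,\xi_i)-a_i.$$

The function $\Phi(\lambda,\xi_1)$ is proper and bounded below. Let $D_1$ be a nonempty regular sublevel set of $\Phi$.

Under rescaling at a boundary point, $H$ converges locally smoothly to its half-space counterpart. So, for bounded $(a,b)$,
$$\psi_i=2^{-2s-1}e^{2a_i-2sb_i}+\lambda\,\partial_\nu G(\xi_1,\omega_i)\,e^{a_i+b_i}-a_i+o(1).$$
This holds with $(a,b)$-derivatives. Moreover $h\nabla_{\omega_i}\psi_i\to0$, and the $(\lambda,\xi_1)$-derivatives are bounded.

By Hopf's lemma, $\lambda\partial_\nu G$ lies in a compact subset of $(0,\infty)$. Also $a_i$ is a positive combination of $2a_i-2sb_i$ and $a_i+b_i$. So the limit is convex and uniformly coercive in $(a_i,b_i)$. Choose a closed ball $D_2\subset\mathbb R^{2k-2}$ on whose boundary the sum of the limits has radial derivative at least $1$.

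Finally, let
$$\Xi(\omega)=\sum_{2\le i<j}\frac{h^2}{|\omega_i-\omega_j|^2},\qquad M=\{\omega\in(\partial\Omega)^{k-1}:\Xi\le\eta\}.$$
On $D_1\times D_2\times M$, each interaction in (5) is $O\big((h/|\omega_i-\omega_j|)^{2s}\big)$ when $\eta$ is small. By harmonicity, the same bound holds after applying $\nabla_{a,b}$ or $h\nabla_\omega$. Fix $\eta$ small. Then, for large $m$, the function $\Psi_m$ increases outward across the faces given by $\partial D_1$ and $\partial D_2$.

We claim that, for large $m$, at every point with $\Xi=\eta$ some variation of $\omega$ strictly decreases $\Xi$ and strictly increases $\Psi_m$ to first order. Consider any sequence of such points with $m\to\infty$, and pass to a subsequence. There is an index $i$ whose cluster $\{l:|\omega_l-\omega_i|=O(h)\}$ has at least two elements. Move each $\omega_l$ in this cluster by the tangential part of $\omega_l-\omega_i$.

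The derivatives of the $\psi_l$, and of the terms joining the cluster to other points, tend to zero. Within the cluster, the variation converges to a tangential dilation. The half-space Green function
$$(r^2+(d-d')^2)^{-s}-(r^2+(d+d')^2)^{-s}$$
has negative derivative in the tangential distance $r>0$. This proves the claim. In particular, $M$ is a nonempty compact manifold, possibly with boundary.

Suppose that a function $C^1$-close to $\Psi_m$ has no critical point in $D_1\times D_2\times M$. A partition of unity gives a strictly descending vector field that points inward along $\partial D_1$ and $\partial D_2$ and outward along $\partial M$. Every trajectory exits transversally through the $\partial M$ face. Starting from $\{\mathrm{point}\}\times M$ and projecting the exit point, we obtain a retraction $M\to\partial M$. No such retraction exists.

Thus $\Psi_m$ has a stable critical set, and Proposition 3 applies. ∎

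## 4. Balanced configurations

Give $\mathbb R\times\mathbb R^N\times\mathbb R$ the Lorentz form
$$\langle(a,y,b),(a',y',b')\rangle=ab'+a'b-2y\cdot y'.$$
Represent a charge $\sigma_i\rho_i^s$ at $y_i\in\mathbb R^N$ by the future null vector $X_i=\rho_i^{-1}(1,y_i,|y_i|^2)$. Then
$$\ell_{ij}:=\langle X_i,X_j\rangle=\frac{|y_i-y_j|^2}{\rho_i\rho_j},\qquad Q_0=-\sum_{i\ne j}\sigma_i\sigma_j\ell_{ij}^{-s}.$$
The remaining null ray, spanned by $(0,0,1)$, represents infinity.

A *balanced configuration* is a critical point of $Q_0$ on $n\ge2$ pairwise nonproportional future null vectors. Equivalently, there is a symmetric *stress matrix* $S$ with
$$S_{ij}=-\sigma_i\sigma_j\ell_{ij}^{-s-1}\quad(i\ne j),\qquad\sum_jS_{ij}X_j=0.$$
The first coordinate of the last equation determines $S_{ii}$ and gives
$$S(\eta,\eta)=\sum_{i<j}\sigma_i\sigma_j\ell_{ij}^{-s}\frac{(\rho_i\eta_i-\rho_j\eta_j)^2}{|y_i-y_j|^2}.\tag{6}$$
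If one point is at infinity, (6) holds for $\eta_\infty=0$, with the sum taken over the finite points.

For $N=3$, a conjecture of Bahri and Xu [BX] would exclude balanced configurations. It was proved for at most five points in [CGJL] by reduction to a line. We use the same kind of reduction.

**Lemma 4.** *For $N\ge3$ there is no balanced configuration with $n\le5$.*

*Proof.* We have $1\le\operatorname{rank}S\le n-\dim\operatorname{span}\{X_i\}$. Any two or three of the $X_i$ are independent, so $n\ge4$.

If $S$ had rank one, then $\ell_{ij}=c_ic_j$ for $i\ne j$, with $c_i>0$. The Gram matrix $(\ell_{ij})$, whose diagonal is zero, would then be invertible, forcing $S=0$. Hence $n=5$ and the span has dimension $3$.

After a Lorentz transformation and relabelling, the points are real numbers $y_1<\dots<y_5$. The linear relations among the $X_i$ have coefficients $\rho_i(a+by_i)/\prod_{j\ne i}(y_i-y_j)$. Since $S$ is symmetric and its rows are such relations, there is a symmetric bi-affine function $B$ with
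$$B(y_i,y_j)=c_ic_j|y_i-y_j|^{-N}\quad(i\neq j),\qquad c_i\ne0.$$
For some constant $D$,
$$B(x,y)B(x',y')-B(x,y')B(x',y)=D(x-x')(y-y').$$
Put $a=(y_2-y_1)(y_4-y_3)$, $b=(y_4-y_1)(y_3-y_2)$ and $c=c_1c_2c_3c_4$. Then $a+b=(y_3-y_1)(y_4-y_2)$. Taking $(x,x',y,y')=(y_1,y_4,y_2,y_3)$ and $(y_1,y_2,y_4,y_3)$ gives
$$c\big(a^{-N}-(a+b)^{-N}\big)=Db,\qquad c\big(b^{-N}-(a+b)^{-N}\big)=-Da.$$
These equations give opposite signs for $D/c$. ∎

For larger $n$ we do not exclude balanced configurations. The following lemma is a sufficient substitute.

**Lemma 5.** *For each $k$ and all sufficiently large $N$, the stress of every balanced configuration with $n\le k$ has at least two positive eigenvalues.*

*Proof.* Suppose the lemma fails along a sequence $s\to\infty$. We pass to subsequences freely, and fix $n$ and the signs.

**Localization.** Scale and relabel so that $\min_{i\ne j}\ell_{ij}=\ell_{12}=1$. By Lorentz transformations, we may assume that $X_1,X_2$ are fixed, that all $X_i$ lie in a space of fixed dimension, and that all $y_i$ converge to finite points. The $\rho_i$ are bounded, since $\ell_{1i}\ge1$ for $i\ne1$.

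Let $I=\{i:\lim\rho_i>0\}$. It contains $1$ and $2$, and the points $\lim y_i$, $i\in I$, are distinct. For $i\in I$ let $C_i=\{l:\lim y_l=\lim y_i\}$. If $l,l'$ have different limit points and are not both in $I$, then $\ell_{ll'}\to\infty$, so $\ell_{ll'}^{-s}=O(2^{-s})$.

Apply a bounded infinitesimal Lorentz transformation to $C_i$ alone. The internal $\ell$'s do not change, and the other $\log\ell$'s change at a bounded rate. Criticality therefore shows that $\sum_{j\in I\setminus\{i\}}S_{ij}X_j$ is a multiple of $X_i$, up to $O(2^{-s})$.

Define $S'$ by (6), with indices restricted to $I$. Test the original form (6) with $\rho_l\eta_l$ constant on each $C_i$ and zero elsewhere. This shows that the second largest eigenvalue of $S'$ is at most $C2^{-s}$.

Rename $S'$ as $S$, and put $\kappa_i=S_{ii}$. Now all $X_i$ converge, $S$ is bounded, and
$$\sum_jS_{ij}X_j=O(2^{-s}),\qquad\text{at most one eigenvalue of }S\text{ exceeds }C2^{-s}.\tag{7}$$
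Pair row $i$ with $X_i$, and use
$$0\le\ell^{-s-1}(\ell-1)\le1/s\qquad(\ell\ge1).\tag{8}$$
With $\mathbf1=(1,\dots,1)$, this gives the first relation below. Summing the rows of (7) then gives the second:
$$S\mathbf1=\kappa+O(1/s),\qquad\sum_i\kappa_iX_i=O(1/s).\tag{9}$$
Let $\vartheta=\max|\kappa_i|$.

**Case 1: $s\vartheta\to\infty$.** Let $\hat\kappa=\lim\kappa/\vartheta\neq0$. In the limit $\sum\hat\kappa_iX_i=0$, so $\hat\kappa$ has entries of both signs.

If $i\ne j$ and $\hat\kappa_i,\hat\kappa_j>0$, then (7), applied to their $2\times2$ block, forces $|S_{ij}|\ge c\vartheta\ge1/s$. Hence $\ell_{ij}\to1$. For any $i$ with $\hat\kappa_i>0$ it follows that
$$0=\sum_{j\ne i}\hat\kappa_j\lim\ell_{ij}\le\sum_{j\ne i}\hat\kappa_j.\tag{10}$$
So $\sum_j\hat\kappa_j>0$, and $\hat\kappa$ has at least two positive entries.

Suppose $\vartheta\to0$, and let $v=\mathbf e_1-\sigma_1\sigma_2\mathbf e_2$. Then
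$$S(v,v)\to2,\qquad S(\mathbf1,\mathbf1)\ge c\vartheta,\qquad S(\mathbf1,v)=O(\vartheta).$$
So $S\ge c'\vartheta$ on a plane, contradicting (7).

Suppose instead that $\vartheta\not\to0$, and pass to the limit matrix. It has at most one positive eigenvalue, and $S\mathbf1=\kappa$. If $\kappa_i>0$, then $S\le0$ on the $S$-orthogonal complement of $\mathbf e_i$. The vector $w=\mathbf1-\mathbf e_i$ lies in this complement, and $S(w,w)\ge0$ by (10). Therefore $Sw=0$, that is, $S_{ij}=\kappa_j$ for all $j$.

Choose distinct $i,i',j$ with $\kappa_i,\kappa_{i'}>0>\kappa_j$. Then $S_{ii'}S_{ij}S_{i'j}=\kappa_{i'}\kappa_j^2>0$. But the formula for the off-diagonal entries makes every such product nonpositive.

**Case 2: $\kappa=O(1/s)$.** Let $W_{ij}=\ell_{ij}^{-s-1}$ for $i\ne j$, and $W_{ii}=0$. Put $a_i=W_{i1}$ and $b_i=W_{i2}$.

By (7), the matrix $W+\frac Cs\mathrm{Id}$ has at most one negative eigenvalue if $C$ is large. Its $\{1,2\}$ block is indefinite, so the Schur complement of this block is positive semidefinite. The entries of the complement are $W_{ij}-a_ib_j-b_ia_j+O(1/s)$, and its diagonal entries are at most $C'/s$. Hence, for all $i,j$,
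$$W_{ij}=a_ib_j+b_ia_j+O(1/s),\qquad a_ib_i=O(1/s).\tag{11}$$

Put $T_\pm=\sum_{\sigma_i=\pm1}a_iX_i$ and $A_\pm=\sum_{\sigma_i=\pm1}a_i$. The first rows of (7) and (9) give $T_+-T_-=O(1/s)$ and $A_+-A_-=O(1/s)$.

Since $a_2=1$, there are indices $i,j$ of opposite signs with $a_i,a_j\ge c$. By (11), $W_{ij}=O(1/s)$, so $\ell_{ij}\ge1+c\frac{\log s}s$. Therefore $T=\sum a_iX_i/\sum a_i$ satisfies
$$\langle T,T\rangle=\frac{4\langle T_+,T_-\rangle+O(s^{-2})}{4A_+A_-+O(s^{-2})}\ge1+c\frac{\log s}s.$$
The same holds for $T'=\sum b_iX_i/\sum b_i$.

On the other hand, $a_ib_j\le W_{ij}+C/s$, and the $\ell_{ij}$ are bounded. So (8) gives $0\le\langle T,T'\rangle\le1+C/s$. This contradicts the reverse Cauchy–Schwarz inequality $\langle T,T'\rangle^2\ge\langle T,T\rangle\langle T',T'\rangle$. ∎

## 5. Loss of compactness

**Lemma 6.** *Domains star-shaped about $0$ are nondegenerate. For any $\Omega$, the parallel domains $\Omega_r$ are nondegenerate for almost every small $r$.*

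*Proof.* Let $v=\sum\Lambda_iG(\xi_i,\cdot)$. If $\partial\Omega$ moves with outward normal speed $w$, Hadamard's formula gives
$$\dot Q=-c\int_{\partial\Omega}w\,(\partial_\nu v)^2,\qquad c>0.$$
By unique continuation, $\dot Q<0$ whenever $w\ge0$ and $w\not\equiv0$.

At a configuration violating nondegeneracy, $Q=0$ and $\sum\xi_i\cdot\nabla_{\xi_i}Q=0$. Differentiating $Q_{r\Omega}(\Lambda,r\xi)=r^{-2s}Q_\Omega(\Lambda,\xi)$ then gives $\dot Q=0$ for dilations. This is impossible in a star-shaped domain.

For parallel domains, $\{(r,\Lambda,\xi):Q_{\Omega_r}=0\}$ is a smooth hypersurface. The same is true with one point fixed at $0$. Degenerate values of $r$ are critical values of the projection to $r$ on one of these countably many hypersurfaces. Apply Sard's theorem. ∎

On $\mathcal M$ put $d_i=\operatorname{dist}(\xi_i,\partial\Omega)$ and
$$e_{ij}=\frac{\Lambda_i\Lambda_j}{|\xi_i-\xi_j|^{2s}},\qquad h_{ij}=\Lambda_i\Lambda_jH(\xi_i,\xi_j),\qquad\mathcal E=\sum_ih_{ii}+\sum_{i\ne j}|e_{ij}|.$$
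We take derivatives in the linear coordinates $(t,\xi)$, and measure them in the norm
$$|\dot q|^2=\sum_i\Big(\dot t_i^2+\frac{|\dot\xi_i|^2}{d_i^2}\Big)+\sum_{i<j}\frac{|\dot\xi_i-\dot\xi_j|^2}{|\xi_i-\xi_j|^2}.$$

The function $H$ is positive and harmonic in each variable. So the first two derivatives of each $e_{ij}$ and $h_{ij}$ are bounded by a constant times its absolute value. We also use the standard bounds
$$|h_{ij}|\le|e_{ij}|\ \ (i\ne j),\qquad H(\xi_i,\xi_j)\le d_j^{-2s},\qquad H(\xi_i,\xi_i)\ge cd_i^{-2s}.$$

**Proposition 7.** *Let $\Omega$ be nondegenerate, and let $q_n\in\mathcal M$ satisfy $|DQ(q_n)|=o(\mathcal E(q_n))$. Then there is a balanced configuration of at most $k$ points with the following property. If its stress has $n_+$ positive eigenvalues, then along a subsequence*
$$D^2Q(q_n)(\dot q,\dot q)\ge c\,\mathcal E(q_n)|\dot q|^2$$
*on a subspace of dimension at least $n_+(N-k)$.*

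*Proof.* Multiply all $\Lambda_i$ by a common factor so that $\mathcal E=1$, and write $|\Lambda_i|=\delta_i^s$. Then
$$|\xi_i-\xi_j|^2\ge\delta_i\delta_j,\qquad d_i\ge c\delta_i.\tag{12}$$
Pass to a subsequence along which all relevant quantities and ratios have limits, possibly infinite.

Call $i$ *active* if $h_{ii}$ or some $e_{ij}$ does not tend to $0$. Terms involving an inactive index tend to zero, together with their derivatives.

Let $i_0$ be an active index with the smallest $\delta:=\delta_{i_0}$. Let $I$ be the set of active $i$ with $|\xi_i-\xi_{i_0}|=O(\delta)$. By (12), $\delta_i\asymp\delta$ for $i\in I$. So $\Lambda_i/\delta^s\to\lambda_i\ne0$, and the points $(\xi_i-\xi_{i_0})/\delta$ converge to distinct points $y_i$ of the limit domain $D$. This domain is a similar copy of $\Omega$, a half-space, or $\mathbb R^N$.

Suppose $e_{ia}\not\to0$ for some $i\in I$ and $a\notin I$. Then
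$$\delta\ll|\xi_a-\xi_{i_0}|\asymp\sqrt{\delta\delta_a}\ll\delta_a\le Cd_a.$$
Hence $D=\mathbb R^N$. For all $i\in I$ we get $h_{ia}\to0$ and $e_{ia}\to\beta\lambda_i$, with a common $\beta\ne0$.

There is at most one such $a$. Two of them, with $\delta_a\le\delta_b$, would satisfy $|\xi_a-\xi_b|^2\le C\delta\delta_b\ll\delta_a\delta_b$, contradicting (12). If there is none, put $\beta=0$.

Consider variations with $\dot t_i$ arbitrary for $i\in I$ and zero otherwise, and with
$$\dot\xi_l=\delta\,Y\big((\xi_l-\xi_{i_0})/\delta\big)\quad\text{for all }l,\qquad Y\in C_c^\infty(D;\mathbb R^N).$$
They have bounded norm, and eventually they do not move active indices outside $I$. The first two derivatives of $Q$ along them converge to those of
$$Q_D(\lambda,y)-2\beta\sum_{i\in I}\lambda_i.\tag{13}$$
So $(\lambda,y)$ is critical for (13).

In case (H) we also need $\dot\xi_1=0$.

- If $D$ is a half-space, this is automatic.
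- If $D$ is a copy of $\Omega$, take $Y$ supported away from the image of the origin. This loses only the equation dropped in the definition of nondegeneracy.
- If $D=\mathbb R^N$, subtract $\chi(\xi_l)\dot\xi_1$ from each $\dot\xi_l$, where $\chi\in C_c^\infty(\Omega)$ and $\chi(0)=1$. This correction has norm $O(\delta)\to0$.

Nondegeneracy excludes a copy of $\Omega$. In a half-space, the Fourier representation of the reflected kernel shows that inward normal translation changes $Q_D$ at the rate
$$-c\int_{\mathbb R^{N-1}}\Big|\sum_j\lambda_je^{\mathrm i\zeta\cdot y_j'-|\zeta|y_{j,N}}\Big|^2d\zeta<0.$$
So $D=\mathbb R^N$.

If $\beta=0$, then $|I|\ge2$ because $i_0$ is active, and the limit is balanced. If $\beta\ne0$, add the vector $X_\infty=(0,0,|\beta|^{-1/s})$ with sign $\operatorname{sgn}\beta$. Then (13) is $Q_0$ for the enlarged configuration. Criticality in $X_\infty$ follows from Lorentz invariance.

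In the latter case, $\ker S$ contains a vector with nonzero $\infty$-component, namely the vector of last coordinates of the $X_i$. So restricting $S$ to $\eta_\infty=0$ does not change $n_+$.

Finally, write $|\lambda_i|=\rho_i^s$ and take $\dot y_i=\rho_i\eta_i$, where the vectors $\eta_i$ are orthogonal to all the $y_j$. By (6), the second derivative of (13) is $4s\sum S_{ij}\,\eta_i\cdot\eta_j$. It is positive definite on a space of dimension at least $n_+(N-k)$. Choosing $Y$ linearly in $\eta$ completes the proof. ∎

## 6. Topology

Let $\mathcal M_0$ be defined as $\mathcal M$, with $\mathbb R^N$ in place of $\Omega$. Let $\mathcal P=\{q\in\mathcal M_0:Q_0\ge0\}$.

Take $\sigma$ as in Theorem 2, and a prime $\mathfrak p$ such that $\gcd(k_+,k_-)$ is a power of $\mathfrak p$ (possibly $1$). All coefficients are in $\mathbb F_{\mathfrak p}$. Put $d=k(k+1)/2$.

**Proposition 8.** *If $N\ge k-1$ or $(k,N)=(5,3)$, then $H_c^j(\mathcal P)\ne0$ for some $j$. If $N\ge k+d$, one can take $j\le N+d$.*

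*Proof.* Let $\mathcal P'=\mathcal P\cap\{\xi_1=0\}$. Then $\mathcal P=\mathcal P'$ in case (H), and $\mathcal P\cong\mathbb R^N\times\mathcal P'$ in case (L).

The quotient $Y=\mathcal P'/O(N)$ consists of the pairs $(t,r)$ with $Q_0\ge0$, where $r_{ij}=|\xi_i-\xi_j|^2$. It is locally compact and semialgebraic in the variables $(e^t,r)$, and has dimension at most $d$. The group $\Sigma=\mathbb Z_{k_+}\times\mathbb Z_{k_-}$ acts on it by cyclic relabelling within each sign. Its one-point compactification $Y^+$ has a finite equivariant triangulation.

**The fixed set.** At a fixed point, $t_i=t_\pm$ according to the sign. The same-sign distance matrices $r^\pm$ are circulant, and all opposite-sign squared distances equal one number $\rho$.

Each sign class then lies on a sphere about its centroid, whose squared radius $R_\pm$ is linear in $r^\pm$. The directions of the two affine spans, and the vector $z$ joining the centroids, are mutually orthogonal. Thus $\rho=R_++R_-+|z|^2$. Conversely, all such data are realized in $\mathbb R^{k-1}$. When $(k,N)=(5,3)$, the only extra restriction is $z=0$.

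Use the two scalings to normalize $\rho=1$ and $t_\pm=\pm\tau$. Then $Y^\Sigma\cong\mathbb R^2\times C$. Here $C$ consists of the triples $(\tau,r^+,r^-)$, with $r^\pm$ circulant matrices of squared Euclidean distances, such that
$$R_++R_-\le1,\qquad e^{2\tau}\sum_{i\ne j}(r^+_{ij})^{-s}+e^{-2\tau}\sum_{i\ne j}(r^-_{ij})^{-s}\le2k_+k_-.$$
For $(k,N)=(5,3)$ the first condition is an equality. The set $C$ has three properties.

- It is convex. Squared-distance matrices form a convex cone, and $e^{\pm2\tau-s\log r}$ is convex.
- It is compact. We have $r^\pm_{ij}\le4$. Since $k_\pm\ge2$, this bounds $\tau$, and then bounds the $r_{ij}^\pm$ from below.
- It is nonempty. Take two regular simplices with a common squared edge $r$ and $R_++R_-=1$. Since $R_\pm<r/2$, we have $r>1$. Now choose $e^{2\tau}=k_-/k_+$.

Hence $(Y^+)^\Sigma\simeq S^2$, which has Euler characteristic $2$.

**Smith theory.** Suppose $Y^+$ is acyclic. By Smith's theorem [Br, Chapter III], the fixed set of the Sylow $\mathfrak p$-subgroup $\Sigma_{\mathfrak p}$ is $\mathbb F_{\mathfrak p}$-acyclic, hence $\mathbb Q$-acyclic. The group $\Sigma/\Sigma_{\mathfrak p}$ is cyclic by the assumption on $\gcd(k_+,k_-)$.

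For a periodic simplicial map, the Lefschetz number equals the Euler characteristic of the fixed set. So $\chi((Y^+)^\Sigma)=1$, a contradiction. Thus $H^i_c(Y)\ne0$ for some $i\le d$.

**Lifting to $\mathcal P'$.** By Oliver's theorem [O], the orbit space of a compact Lie group acting on a compact, finite-dimensional, $\mathbb F_{\mathfrak p}$-acyclic space with finitely many orbit types is $\mathbb F_{\mathfrak p}$-acyclic. Therefore $(\mathcal P')^+$ is not acyclic. This proves the first claim.

The fibres of $(\mathcal P')^+\to Y^+$ are points or Stiefel manifolds $O(N)/O(N-l)$ with $l\le k-1$. They are $(N-k)$-connected. By the Vietoris–Begle theorem, $H_c^i(\mathcal P')\cong H_c^i(Y)$ for $i\le N-k$. This proves the second claim. ∎

## 7. Proof of Theorem 2

For $k\ge6$, choose $N_0(k)>2k+d$ so that Lemma 5 holds for $N\ge N_0(k)$. Proposition 8 then provides $j<2(N-k)$ with $H_c^j(\mathcal P)\ne0$. For $k=4,5$, take any $j$ provided by Proposition 8.

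Let $g\in C_c^2(\mathcal M)$ satisfy $|g|,|Dg|,|D^2g|\le1$. We shall show that $\Psi_1+g$ has a critical point in a compact set independent of $g$. Put
$$f_\theta=\Psi_1+g+\theta\mathcal E,\qquad\theta\ge0.$$
The *coindex* of a critical point is the number of positive eigenvalues of its Hessian. We use Struwe's monotonicity trick [S] and a second-order deformation in the spirit of [LS, FaG].

**Step 1: an a priori bound.** There are $\theta_0,C_*>0$, independent of $g$, such that every critical point of $f_\theta$ with $\theta\le\theta_0$ and coindex at most $j$ satisfies $\mathcal E\le C_*$.

Otherwise there are such points with $\theta\to0$ and $\mathcal E\to\infty$. At these points
$$|DQ|=o(\mathcal E),\qquad D^2f_\theta=\tfrac12D^2Q+o(\mathcal E).$$
For $k\le5$, Proposition 7 contradicts Lemma 4. For $k\ge6$, Proposition 7 and Lemma 5 give coindex at least $2(N-k)>j$.

Next, $|Q|\le2\mathcal E$ and $t_i\le\frac12\log(C\mathcal E)$. On a set $\{\mathcal E\le C,\ \Psi_1\le C\}$, the $t_i$ are therefore bounded. All mutual and boundary distances are then bounded below, so the set is compact.

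The kernel $H$ is positive semidefinite, because $H(x,y)$ is the mutual Newtonian energy of the harmonic measures of $x$ and $y$. Hence $Q\ge Q_0\ge0$ on $\mathcal P\cap\mathcal M$. On this set $f_\theta\ge\theta\mathcal E-\frac k2\log(C\mathcal E)-1$. So for $\theta>0$, the sublevel sets of $f_\theta$ in $\mathcal P\cap\mathcal M$ are compact.

**Step 2: linking.** By Poincaré–Lefschetz duality,
$$H_c^j(\mathcal P)\cong H_{\dim\mathcal M_0-j}(\mathcal M_0,\mathcal M_0\setminus\mathcal P).$$
This group is dual to the locally finite homology of $\mathcal P$ in degree $j$. So there are a locally finite $j$-cycle $Z_0$ in $\mathcal P$ and a compact chain $\Gamma$ with $\partial\Gamma\subset\{Q_0<0\}$, whose intersection number is nonzero.

Shrink $\Gamma$ by $\xi\mapsto r\xi$. This preserves the intersection number. It multiplies $Q_0$ by $r^{-2s}$, while $Q-Q_0$ stays bounded. For small $r$ we thus have $\Gamma\subset\mathcal M$ and $Q<0$ on $\partial\Gamma$. Decrease $\theta_0$ so that $\frac12Q+\theta_0\mathcal E<0$ on $\partial\Gamma$.

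Attach to $\partial\Gamma$ the rays $(t+\tau\mathbf1,\xi)$, $\tau\ge0$. They do not meet $\mathcal P$. We obtain a locally finite cycle $\hat\Gamma$ in $\mathcal M$ on which $f_\theta\le b$, where $b$ is independent of $g$ and of $\theta\le\theta_0$.

Fix $0<\theta_1<\theta_0/2$. Restrict $Z_0$ to $\mathcal M$, subdivide it, and keep the finitely many simplices meeting $\{f_{\theta_1}\le b+2\}$. After approximation, this gives a finite $j$-dimensional polyhedron $Z$ and a Lipschitz map $\varphi_0:Z\to\mathcal M$. The corresponding chain has nonzero intersection number with $\hat\Gamma$, and $f_{\theta_1}>b+2$ on $\varphi_0(\partial Z)$.

Let $\mathcal F$ be the set of Lipschitz maps homotopic to $\varphi_0$ relative to $\partial Z$. Each of them meets $\hat\Gamma$. Therefore
$$c(\theta)=\sup_{\varphi\in\mathcal F}\min_Zf_\theta\circ\varphi\le b\qquad(\theta_1\le\theta\le2\theta_1).$$

**Step 3: a critical point of coindex at most $j$.** The function $c$ is finite and nondecreasing. Fix $\theta\in(\theta_1,2\theta_1)$ where it is differentiable. Put $f=f_\theta$ and $L=c'(\theta)+2$.

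For small $h>0$, choose $\varphi\in\mathcal F$ with
$$f\circ\varphi\ge f_{\theta-h}\circ\varphi\ge c(\theta)-Lh.$$
Wherever $f\circ\varphi\le c(\theta)+h$, we have $h\mathcal E=f-f_{\theta-h}\le(L+1)h$. All such points are therefore mapped into the fixed compact set
$$A=\{\mathcal E\le L+1,\ f\le b+1\}.$$

Suppose $A$ contains no critical point of coindex at most $j$. Cover $A$ by finitely many Euclidean balls $B_l$ with $4B_l\Subset\{f<b+2\}$. Choose them so that, for some $c_0>0$, one of the following holds on each $4B_l$:

1. $\partial_ef\ge c_0$ for a fixed unit vector $e$;
2. $D^2f\ge c_0$ on a fixed subspace $E$ of dimension $j+1$.

Take cutoffs $0\le\chi_l\le1$, equal to $1$ on $2B_l$ and supported in $3B_l$. For each $l$ in turn, replace the current map $\varphi$ by $\varphi+\tau\chi_l(\varphi)e$. In the second case, use
$$e=\frac{\nabla_Ef(\varphi)-v}{|\nabla_Ef(\varphi)-v|},$$
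where $v\in E$ is not a value of $\nabla_Ef\circ\varphi$. Such $v$ can be taken arbitrarily small, because a Lipschitz image of $Z$ is a compact null set in $E$. By Taylor's formula, $f$ then increases by at least $\frac12c_0\tau^2\chi_l^2-\tau|v|$. In the first case it increases by at least $c_0\tau\chi_l$.

Fix $\tau\in(0,1)$, independent of $h$, so small that the total displacement is less than every radius. A point starting in $B_l$ is still in $2B_l$ at step $l$. Taking the vectors $v$ small enough, we obtain $\varphi'\in\mathcal F$ with
$$f\circ\varphi'\ge f\circ\varphi-h/2\ \text{ on }Z,\qquad f\circ\varphi'\ge f\circ\varphi+\tfrac14c_0\tau^2\ \text{ on }\varphi^{-1}(A).$$
If $Lh<\frac14c_0\tau^2$, then $\min f\circ\varphi'>c(\theta)$, a contradiction. So $f_\theta$ has a critical point in $A$ of coindex at most $j$.

**Step 4: conclusion.** By Step 1, this critical point lies in
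$$\mathcal K=\{\mathcal E\le C_*,\ \Psi_1\le b+2\}.$$
This set is compact and independent of $g$ and $\theta_1$. Letting $\theta_1\to0$ gives a critical point of $\Psi_1+g$ in $\mathcal K$.

Choose an open set $O$ with $\mathcal K\subset O\Subset\mathcal M$, and $\chi\in C_c^\infty(O)$ equal to $1$ near $\mathcal K$. If $\tilde\Psi$ is $C^2$-close to $\Psi_1$ on $O$, then $g=\chi(\tilde\Psi-\Psi_1)$ is admissible. So $\tilde\Psi$ has a critical point in $\mathcal K$. Thus $\Psi_1$ has a stable critical set, and Proposition 3 gives solutions of type $(1,\sigma)$.

Finally, Lemma 6 covers star-shaped domains and a dense set of domains. The function $H$ depends continuously on the domain in $C^2_{\rm loc}$, so having a stable critical set is an open condition on $\Omega$. ∎
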